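\documentclass[12pt]{article}
\usepackage{mathptmx}
\usepackage{amsmath, amssymb, amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{ass}[thm]{Assumption}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\jv}{\langle v\rangle}

\begin{document}

\title{Target Maxwellians for a BGK mixture model with general and singular velocity-dependent collision frequencies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the collision frequencies for which every state has a target Maxwellian in the multi-species BGK model of Haack, Hauck, Klingenberg, Pirner and Warnecke. The frequencies are only assumed to be measurable, non-negative and not identically zero. We extend the notion of target to frequencies that are not locally integrable, so that the Coulomb frequency is included without a cut-off. A frequency that behaves like $|v|^{-p}$ near the origin and like $|v|^{-q}$ at infinity is admissible if and only if $p<7$ and $q\le5$. For a class of such frequencies that are bounded at infinity, we also prove that the kinetic system on the torus has a global solution, satisfying an H-Theorem, for all data of finite mass, energy and entropy. \\ \\
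{\bf Keywords:} gas mixture, BGK model, velocity-dependent collision frequency, Coulomb interaction, entropy minimization, global solutions
\end{abstract}

\section{Introduction}

In this paper, we study the BGK model for gas mixtures introduced by Haack, Hauck, Klingenberg, Pirner and Warnecke \cite{HHKPW}. For $N=2$ species with masses $m_k$ and distribution functions $f_k=f_k(x,v,t)$, $v\in\R^3$, it reads
\begin{align}\label{BGK}
\partial_t f_k+v\cdot\nabla_x f_k=\sum_{j=1}^N\nu_{kj}(M_{kj}-f_k),\qquad k=1,\dots,N.
\end{align}
The collision frequencies $\nu_{kj}\ge0$ depend on $v$, and the targets are
\begin{align}\label{form}
M_{kj}=\exp\big(m_k\lambda_0^{kj}+m_k\lambda_1^{kj}\cdot v+m_k\lambda_2^{kj}|v|^2\big),\qquad \lambda_1^{kj}=\lambda_1^{jk},\quad\lambda_2^{kj}=\lambda_2^{jk}.
\end{align}
Their parameters are to be found from the conservation constraints
\begin{align}\label{constraints}
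\begin{split}
&\int\nu_{kj}(M_{kj}-f_k)\,dv=0,\\
&\int\begin{pmatrix}v\\|v|^2\end{pmatrix}\big[m_k\nu_{kj}(M_{kj}-f_k)+m_j\nu_{jk}(M_{jk}-f_j)\big]dv=0 .
\end{split}
\end{align}

Single-species models of this kind appear in \cite{BreySantos,BouchutPerthame,Struchtrup}, and a numerical method for \eqref{BGK} is given in \cite{HHKPW2}. The main theorem of \cite{HHKPW} states that \eqref{constraints} has a unique solution of the form \eqref{form}, which minimizes a weighted entropy. Its hypothesis is that every $\nu_{kj}$ is strictly positive and satisfies
\begin{align}\label{old}
\int\nu_{kj}(1+|v|^2)e^{\lambda_1\cdot v+\lambda_2|v|^2}dv<\infty\quad\Longleftrightarrow\quad\lambda_2<0 .
\end{align}
This excludes the frequency that motivates the model. The momentum transfer frequency for Coulomb collisions is proportional to $|v-u|^{-3}$, where $u$ is the velocity of the background \cite{LeeMore}. It is not locally integrable, so the weighted mass of every Maxwellian is infinite, and so is the dual function used in \cite{HHKPW}.

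We replace \eqref{old} by a necessary and sufficient condition (Theorem \ref{thm:main}). To include singular frequencies, we measure entropy relative to a Maxwellian. A non-integrable singularity then fixes some parameters of the target, and the others are determined by those constraints that are square integrable against the frequency. For locally integrable frequencies, this is exactly the problem of \cite{HHKPW}. If $\nu_{kj}$ behaves like $|v|^{-p_{kj}}$ near the origin and like $|v|^{-q_{kj}}$ at infinity, then $M_{kj}$ and $M_{jk}$ exist for all states if and only if
\begin{align*}
\max(p_{kj},p_{jk})<7\quad\text{and}\quad\min(q_{kj},q_{jk})\le5 .
\end{align*}
In comparison, \eqref{old} requires $p_{kj}<3$ and $q_{kj}\le5$ for all $k,j$.

For a non-integrable singularity, the remaining constraints cannot be imposed on an arbitrary state. In the Coulomb case these are the mass constraints, so one must ask whether the model is still consistent. We show that the dynamics restores the conservation laws (Theorem \ref{thm:global}). For a class of frequencies that includes $|v|^{-p}$, $0\le p\le5$, all data of finite mass, energy and entropy on the torus give rise to a global solution of \eqref{BGK}. This solution conserves the mass of each species, total momentum and total energy, and it satisfies the H-Theorem. We also treat frequencies proportional to the density of the collision partner, with an inequality for the energy.

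Several ingredients are known. For locally integrable frequencies, our criterion is the form taken here by Junk's condition for moment problems \cite{Junk} and by steepness of exponential families \cite{BN}. Our description of the states without a target parallels that of degenerate densities in \cite{Junk,HLT}. Duality and Pythagorean identities for general entropy functionals are developed in \cite{BorweinLewis,Leonard,CM}. What we add is the formulation and the exact criterion for singular frequencies, the stability of the targets, and the existence theory for \eqref{BGK}. For frequencies independent of $v$, global solutions were obtained in \cite{Perthame,PP}, and for mixtures in \cite{KP}. Density-dependent frequencies, again independent of $v$, have recently been treated near vacuum \cite{ParkYun} and for large data in a slab \cite{ChoiSong}. Our construction uses velocity averaging \cite{GLPS} in a time-discrete form related to \cite{BD}. From DiPerna and Lions \cite{DL} we take the renormalization by $\ln(1+f)$ and the control of the gain term by the entropy dissipation.

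Section \ref{sec2} defines the targets and identifies them as entropy minimizers. Section \ref{sec3} proves the existence criterion and the stability of the targets. In Section \ref{sec4}, we construct global solutions and establish the conservation laws and the H-Theorem. Section \ref{sec5} records the extension to more species.

\section{The form of the target functions}\label{sec2}

Let $\jv^2=1+|v|^2$, $h(z)=z\ln z-z$, and
\begin{align*}
\eta(a|b)=a\ln(a/b)-a+b\ge0,\qquad a\ge0,\ b>0 .
\end{align*}
From $\eta(a|be^y)\ge0$ we get $y(a-b)\le\eta(a|b)+b(e^y-1-y)$ for all real $y$. Replacing $y$ by $1/\eps$ and by $\pm y/\eps$ gives, for $\eps>0$,
\begin{align}
a&\le\eps\,\eta(a|b)+C_\eps b,\label{Y1}\\
|y|\,|a-b|&\le\eps\,\eta(a|b)+\eps^{-1}e^{|y|/\eps}y^2b .\label{Y2}
\end{align}
Moreover, $\ln z\ge1-1/z$ with $z=\sqrt{a/b}$ gives
\begin{align}\label{Y3}
(\sqrt a-\sqrt b)^2\le\eta(a|b),\qquad\text{and hence}\qquad b\le2a+2\eta(a|b).
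\end{align}

\subsection{States and targets}

We treat all collision types at once. For intra-species collisions, let $I=\{k\}$ and $\nu=\nu_{kk}$. For inter-species collisions, let $I=\{1,2\}$ and $\nu=(\nu_1,\nu_2)=(\nu_{12},\nu_{21})$. A family $F=(F_i)_{i\in I}$ is regarded as a function on $X=I\times\R^3$, and $\int F$ means $\sum_i\int F_i\,dv$. The only standing assumption in Sections \ref{sec2} and \ref{sec3} is that each $\nu_i\colon\R^3\to[0,\infty)$ is measurable and positive on a set of positive measure.

The collision invariants form the finite-dimensional space
\begin{align*}
V=\big\{\psi\ \big|\ \psi_i(v)=m_i(\lambda_0^i+\lambda_1\cdot v+\lambda_2|v|^2)\big\}.
\end{align*}
We write $\lambda_2(\psi)$ for the last coefficient. We call $e^\varphi$, $\varphi\in V$, a Maxwellian, whatever the sign of $\lambda_2(\varphi)$.

Fix $L\ge0$. The set $B=\{|v|\le L\}\subset X$ is the region in which $\nu$ may have non-integrable singularities. Let
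\begin{align*}
\Lambda=\Big\{\varphi\in V\ \Big|\ \int_{B^c}\nu\jv^2e^\varphi<\infty\Big\},\qquad
V_0=\Big\{\psi\in V\ \Big|\ \int_B\nu\psi^2<\infty\Big\}.
\end{align*}
For $f,g\ge0$, write $f\sim g$ if $\int_B\nu(\sqrt f-\sqrt g)^2<\infty$. This is an equivalence relation. Since $B$ is bounded,
\begin{align}\label{equiv}
e^\varphi\sim e^{\varphi'}\quad\Longleftrightarrow\quad\varphi-\varphi'\in V_0 .
\end{align}
The set of states is
\begin{align*}
D=\Big\{f\ge0\ \Big|\ \nu_if_i\not\equiv0\ \text{for all } i,\ \ \int_{B^c}\nu\jv^2f<\infty,\ \ f\sim e^\varphi\ \text{for some }\varphi\in V\Big\}.
\end{align*}
If $f,g\in D$, $f\sim g$ and $\psi\in V_0$, then $\nu\psi(g-f)$ is integrable. To see this, take a Maxwellian $M\sim f$, use
\begin{align*}
|f-M|\le(\sqrt f-\sqrt M)^2+2\sqrt M\,|\sqrt f-\sqrt M|
\end{align*}
and the Cauchy--Schwarz inequality on $B$, and do the same for $g$.

\begin{defn}\label{def:target}
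For $f\in D$, let
\begin{align*}
\chi(f)=\Big\{g\in D\ \Big|\ g\sim f,\ \ \int\nu\psi(g-f)=0\ \text{ for all }\psi\in V_0\Big\}.
\end{align*}
A target of $f$ is a Maxwellian that belongs to $\chi(f)$.
\end{defn}

For $L=0$ we have $V_0=V$, and the states and targets are those of \cite{HHKPW}. If $\nu$ is integrable on bounded subsets of $B^c$, as it is whenever $\Lambda\ne\emptyset$, then enlarging $L$ changes none of the sets $\Lambda$, $V_0$, $D$, $\chi(f)$. Finally, if $f\in D$ and a Maxwellian $M$ satisfies all the constraints \eqref{constraints} with $\nu\jv^2(M-f)\in L^1$, then $M$ is a target, because $(\sqrt M-\sqrt f)^2\le|M-f|$.

\subsection{The minimization property}

\begin{thm}\label{thm:min}
A state $f\in D$ has at most one target $M$. If $M$ exists and $M_0\in D$ is any Maxwellian with $M_0\sim f$, then
\begin{align}\label{pyth}
\int\nu\,\eta(g|M_0)=\int\nu\,\eta(g|M)+\int\nu\,\eta(M|M_0)\qquad\text{for all } g\in\chi(f),
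\end{align}
and the last integral is finite. Thus $M$ minimizes $\int\nu\,\eta(g|M_0)$ over $\chi(f)$, and every minimizer equals $M$ a.e.\ on $\{\nu>0\}$.
\end{thm}

\begin{proof}
If $e^\varphi$ and $e^{\varphi'}$ are targets, then $\varphi-\varphi'\in V_0$ by \eqref{equiv}, so $\int\nu(\varphi-\varphi')(e^\varphi-e^{\varphi'})=0$. Each polynomial $\varphi_i-\varphi_i'$ therefore vanishes on a set of positive measure, and $\varphi=\varphi'$. Next, $\psi=\ln(M/M_0)$ belongs to $V_0$, and
\begin{align*}
\eta(g|M_0)=\eta(g|M)+\eta(M|M_0)+\psi(g-M),\qquad\eta(M|M_0)\le\psi(M-M_0).
\end{align*}
Integration against $\nu$ gives the remaining claims.
\end{proof}

For $L=0$, the functionals $\int\nu\,\eta(g|M_0)$ and $\int\nu h(g)$ differ by a constant on $\chi(f)$. The theorem then reduces to the minimization principle of \cite{HHKPW}.

\section{Existence and stability of the target Maxwellians}\label{sec3}

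Let $\beta=\sup\{\lambda_2(\varphi)\mid\varphi\in\Lambda\}\in[-\infty,\infty]$. If $\lambda_2(\varphi')<\lambda_2(\varphi)$, then $\varphi'-\varphi$ is bounded above. Hence
\begin{align*}
\{\lambda_2<\beta\}\subset\Lambda\subset\{\lambda_2\le\beta\}.
\end{align*}
We will show that solvability is governed by two conditions.
\begin{description}
\item[(C1)] $\Lambda$ is non-empty and open. Equivalently, either $\beta=\infty$, or $\beta$ is finite and
\begin{align*}
\sum_{i\in I}\int_{|v|>L}\nu_i\jv^2e^{m_i(\lambda_1\cdot v+\beta|v|^2)}dv=\infty\qquad\text{for all }\lambda_1\in\R^3 .
\end{align*}
\item[(C2)] Either $\Lambda=V$, or there is $\psi_*\in V_0$ with $\lambda_2(\psi_*)=1$.
\end{description}
Condition (C2) is automatic when $\nu$ is locally integrable. Whenever $\psi_*$ exists, we fix it, together with $R_0\ge L$ and $c_0>0$ such that $\psi_*\ge c_0\jv^2$ for $|v|>R_0$.

\subsection{A necessary and sufficient condition}

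Suppose that $\Lambda\neq\emptyset$ and that (C2) holds, and let $f\in D$. There is a Maxwellian $M_0=e^{\varphi_0}\sim f$. After subtracting a multiple of $\psi_*$ if necessary, we may assume that $\varphi_0\in\Lambda$. We introduce the dual function
\begin{align*}
z(\psi)=\int\nu\big[M_0(e^\psi-1)-f\psi\big],\qquad\psi\in V_0 .
\end{align*}

\begin{lem}\label{lem:dual}
The function $z\colon V_0\to(-\infty,\infty]$ attains its minimum.
\end{lem}

\begin{proof}
The integrand is the sum of $\nu M_0(e^\psi-1-\psi)\ge0$ and the integrable function $\nu\psi(M_0-f)$. So $z$ is convex and, by Fatou's lemma, lower semicontinuous. Also $z(0)=0$.

Let $\psi\ne0$. As $s\to\infty$, the integrand of $z(s\psi)/s$ increases to $+\infty$ on $\{\psi>0,\ \nu>0\}$ and to $\nu f|\psi|$ elsewhere. Some $\psi_i$ is non-zero a.e., and $\nu_if_i\not\equiv0$. By monotone convergence, $z(s\psi)>0$ for large $s$. The closed convex set $\{z\le0\}$ thus contains the origin but no ray from it. It is therefore compact, and the claim follows.
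\end{proof}

\begin{thm}\label{thm:defect}
Suppose that $\Lambda\ne\emptyset$ and that (C2) holds. For every $f\in D$ there is a unique pair $(\varphi,\delta)\in\Lambda\times[0,\infty)$ such that $e^\varphi\sim f$,
\begin{align}\label{defect}
\int\nu\psi(f-e^\varphi)=\delta\lambda_2(\psi)\qquad\text{for all }\psi\in V_0,
\end{align}
and $\delta=0$ if $\lambda_2(\varphi)<\beta$. The state $f$ has a target if and only if $\delta=0$, and the target is then $e^\varphi$.
\end{thm}

\begin{proof}
Let $\bar\psi$ minimize $z$, and set $\varphi=\varphi_0+\bar\psi$ and $M=e^\varphi$. Then $M\sim f$. Since $z(\bar\psi)$ is finite, $\nu M$ is integrable on $B^c$, and
\begin{align}\label{opt}
0\le z(\bar\psi+\psi)-z(\bar\psi)=\int\nu\big[M(e^\psi-1)-f\psi\big],\qquad\psi\in V_0 .
\end{align}

We first show that $\varphi\in\Lambda$. If $\Lambda\ne V$, we use \eqref{opt} with $\psi=-s\psi_*$, $0<s\le1$, to get
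\begin{align*}
\int_{|v|>R_0}\nu M\,\frac{1-e^{-s\psi_*}}{s}
&\le\int_{|v|>R_0}\nu f\psi_*\\
&\quad+\int_{|v|\le R_0}\nu\Big[\psi_*(f-M)+M\,\frac{e^{-s\psi_*}-1+s\psi_*}{s}\Big].
\end{align*}
The right-hand side is bounded in $s$ because $\psi_*\in V_0$. Fatou's lemma gives $\int_{|v|>R_0}\nu M\psi_*<\infty$, so $\varphi\in\Lambda$.

Now $\gamma(\psi)=\int\nu\psi(f-M)$ is a linear functional on $V_0$, and \eqref{opt} gives
\begin{align*}
\gamma(\psi)\le\int\nu M\,\frac{e^{s\psi}-1-s\psi}{s},\qquad s>0 .
\end{align*}
The integrand decreases to zero as $s\downarrow0$, and it is integrable if $\varphi+s\psi\in\Lambda$. Hence $\gamma(\psi)\le0$ whenever $\varphi+s\psi\in\Lambda$ for some $s>0$. If $\lambda_2(\varphi)<\beta$, this applies to all $\psi\in V_0$, and $\gamma=0$. If $\lambda_2(\varphi)=\beta$, it applies to the non-empty half-space $\{\lambda_2<0\}$ of $V_0$, and so $\gamma=\delta\lambda_2$ with $\delta\ge0$.

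If $(\varphi',\delta')$ is another such pair, we test \eqref{defect} with $\varphi-\varphi'\in V_0$:
\begin{align*}
0\le\int\nu(\varphi-\varphi')(e^\varphi-e^{\varphi'})=\delta'\lambda_2(\varphi-\varphi')+\delta\lambda_2(\varphi'-\varphi)\le0 .
\end{align*}
The last inequality holds because $\delta>0$ forces $\lambda_2(\varphi)=\beta$, and likewise for $\delta'$. Thus $\varphi=\varphi'$. If $\Lambda=V$, then $\delta=\delta'=0$; otherwise, testing with $\psi_*$ gives $\delta=\delta'$. The final assertion follows from this uniqueness.
\end{proof}

The counterexamples are built with the following observation.

\begin{lem}\label{lem:pert}
Let $\varphi\in\Lambda$, and let $\gamma$ be a linear functional on $V$. There are $\eps>0$ and $f\in D$ such that $f\sim e^\varphi$ and $\int\nu\psi(f-e^\varphi)=\eps\gamma(\psi)$ for all $\psi\in V$.
\end{lem}

\begin{proof}
Choose a bounded set $S\subset X$ on which $\nu$ is positive and bounded, and which has positive measure in each copy of $\R^3$. Then $\int_S\nu\psi\psi'$ is an inner product on $V$. Let $\psi_\gamma$ represent $\gamma$, and take $f=e^\varphi+\eps\psi_\gamma1_S$ with $\eps$ so small that $f>0$.
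\end{proof}

\begin{thm}\label{thm:main}
Every $f\in D$ has a target if and only if (C1) and (C2) hold. The target is then unique and solves the minimization problem of Theorem \ref{thm:min}.
\end{thm}

\begin{proof}
If both conditions hold, then $\Lambda=\{\lambda_2<\beta\}$, and Theorem \ref{thm:defect} gives $\delta=0$ for every state.

For the converse, given $\varphi\in V$, let $f_\varphi\in D$ equal $e^\varphi$ on $B$ and $e^{-|v|}/(1+\nu)$ on $B^c$. There are three cases.
\begin{description}
\item[Case 1:] $\Lambda=\emptyset$. No Maxwellian lies in $D$, so $f_\varphi$ has no target.
\item[Case 2:] $\Lambda\ne\emptyset$ and (C2) fails. Then $\beta$ is finite and $\lambda_2$ vanishes on $V_0$. Take $\lambda_2(\varphi)>\beta$. By \eqref{equiv}, any Maxwellian $e^{\varphi'}\sim f_\varphi$ has $\lambda_2(\varphi')>\beta$, so it is not in $D$.
\item[Case 3:] (C2) holds and $\Lambda$ is not open. Take $\varphi\in\Lambda$ with $\lambda_2(\varphi)=\beta$, and apply Lemma \ref{lem:pert} with $\gamma=\lambda_2$. The resulting state satisfies \eqref{defect} with $\delta=\eps>0$, so it has no target. \qedhere
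\end{description}
\end{proof}

The space $V_0$ in Definition \ref{def:target} cannot be enlarged. Indeed, given $\psi\in V\setminus V_0$, apply Lemma \ref{lem:pert} with $\gamma=0$ on $V_0$ and $\gamma(\psi)=1$. The only target of the resulting state is $e^\varphi$, and it violates the constraint associated with $\psi$.

If $\nu$ vanishes outside $B$, then $\Lambda=V$, and targets exist however singular $\nu$ is. For power laws we obtain the following.

\begin{corollary}\label{cor:power}
Let $L=1$. Suppose that $\nu_i$ lies between two positive multiples of $|v|^{-p_i}$ for $|v|\le1$, and of $|v|^{-q_i}$ for $|v|>1$, where $p_i,q_i\in\R$. Then every state has a target if and only if $\max_ip_i<7$ and $\min_iq_i\le5$.
\end{corollary}

\begin{proof}
Here $\beta=0$. The sum in (C1) is infinite for $\lambda_1\neq0$. For $\lambda_1=0$, it is infinite exactly when some $q_i\le5$. If all $p_i<7$, then $\psi_*=(m_i|v|^2)_i$ lies in $V_0$. Conversely, if $\lambda_2(\psi)=1$, the mean of $\psi_i^2$ over the sphere $|v|=r$ is at least a positive multiple of $r^4$ for small $r$. Hence $\psi\notin V_0$ if some $p_i\ge7$.
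\end{proof}

The range $3<q_i\le5$ is allowed by \eqref{old}. However, the argument in \cite{HHKPW} uses that $\int\nu e^\varphi=\infty$ on $\partial\Lambda$, which fails in that range at $\lambda_1=0$. The proof above does not need this property.

\subsection{Stability and removal of the cut-off}

\begin{lem}\label{lem:stab}
Let $\nu$ be positive, and bounded on $B^c$. Suppose that (C1) holds and that $\psi_*$ exists. Let $0\le\nu^\ell\le C\nu$ and $\nu^\ell\to\nu$ a.e. Let $f^\ell\rightharpoonup f$ weakly in $L^1(X)$, with $f_i\not\equiv0$ for all $i$. Suppose that $M^\ell=e^{\varphi^\ell}$ is the target of $f^\ell$ for the frequency $\nu^\ell$, and that
\begin{align}\label{stabbound}
\sup_\ell\int\big[\jv^2f^\ell+\nu^\ell\eta(f^\ell|M^\ell)\big]<\infty .
\end{align}
\begin{enumerate}
\item[(i)] The sequence $\varphi^\ell$ is bounded in $V$, and $\displaystyle\lim_{R\to\infty}\limsup_{\ell\to\infty}\int_{|v|>R}\nu\jv^2M^\ell=0$.
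\item[(ii)] If also $\displaystyle\lim_{R\to\infty}\sup_\ell\int_{|v|>R}\nu\jv^2f^\ell=0$, then $f\in D$ and $\varphi^\ell\to\varphi$, where $e^\varphi$ is the target of $f$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Suppose that, along a subsequence, the coefficient norms $s_\ell$ of $\varphi^\ell_i$ tend to infinity and $\varphi_i^\ell/s_\ell$ tends to a non-zero polynomial. By Egorov's theorem, there are $c>0$ and a bounded set $S\subset\R^3$ of positive measure such that, for large $\ell$, we have $f_i\ge c$ and $\nu_i^\ell\ge c$ on $S$, and either $\varphi_i^\ell\ge cs_\ell$ on $S$ or $\varphi_i^\ell\le-cs_\ell$ on $S$. By \eqref{stabbound}, $\int_S\eta(f_i^\ell|M_i^\ell)\,dv$ is bounded. In the first case, this contradicts \eqref{Y3}. In the second, $\eta(f_i^\ell|M_i^\ell)\ge-1+cs_\ell f_i^\ell$ on $S$, which is again a contradiction. So $\varphi^\ell$ is bounded.

Since $\nu^\ell\le C\nu$, the function $M^\ell$ satisfies the constraint for every $\psi\in V_0$. The constraint for $\psi_*$ and \eqref{Y2} give
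\begin{align}\label{tail}
c_0\int_{|v|>R_0}\nu^\ell\jv^2M^\ell\le\int_{|v|>R_0}\nu^\ell\psi_*f^\ell+\eps\int\nu^\ell\eta(f^\ell|M^\ell)+C_\eps\max_{|v|\le R_0}M^\ell .
\end{align}
For $\eps=1$, the right-hand side is bounded. By Fatou's lemma, all limit points of $\varphi^\ell$ lie in $\Lambda=\{\lambda_2<\beta\}$. Hence there is $\tilde\varphi\in\Lambda$ with $\varphi^\ell\le\tilde\varphi$ for all large $\ell$. This proves (i).

(ii) Take a subsequence with $\varphi^\ell\to\varphi\in\Lambda$, and let $M=e^\varphi$. The bounded weights $w_n=\min(n,\inf_{\ell\ge n}\nu^\ell)$ increase to $\nu$. The functional $g\mapsto\int_Bw_n(\sqrt g-\sqrt M)^2$ is convex and continuous on the non-negative functions in $L^1$, hence weakly lower semicontinuous. Since $M^\ell\to M$ uniformly on $B$, \eqref{Y3} and \eqref{stabbound} bound its value at $f$ independently of $n$. Thus $f\sim M$, and $f\in D$.

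Let $\psi\in V_0$. We pass to the limit in $\int\nu^\ell\psi(M^\ell-f^\ell)=0$. On the set $\{|v|\le R,\ \nu\le K\}$, this is justified by the weak convergence of $f^\ell$ and the bounded a.e.\ convergence of $\nu^\ell$. The contribution of $\{|v|>R\}$ is small for large $R$, uniformly in large $\ell$, by (i) and the hypothesis. By \eqref{Y2}, the remaining contribution is at most
\begin{align*}
C\eps+C_{\eps,R}\int_{\{|v|\le R,\ \nu>K\}}\nu\psi^2,
\end{align*}
which is small if we choose first $\eps$ and then $K$. Hence $M$ is a target of $f$. By uniqueness, the whole sequence converges.
\end{proof}

\begin{corollary}[Coulomb frequencies]\label{cor:coulomb}
Let $\nu_i=c_i|v-u|^{-3}$ with $c_i>0$ and $|u|<L$. Let $f\ge0$ satisfy $\int f(\jv^2+|\ln f|)<\infty$, and suppose that each $f_i$ is H\"older continuous and positive near $u$. Then there is exactly one Maxwellian $M$ with $\lambda_2<0$ such that
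\begin{align*}
M_i(u)=f_i(u)\quad(i\in I),\qquad\sum_{i\in I}\int m_i\nu_i\begin{pmatrix}v-u\\|v-u|^2\end{pmatrix}(M_i-f_i)\,dv=0 .
\end{align*}
It is the target of $f$, and it is the limit of the targets of $f$ for the regularized frequencies $\nu_i^\ell=c_i/(\ell^{-1}+|v-u|^3)$.
\end{corollary}

\begin{proof}
Here $\Lambda=\{\lambda_2<0\}$ and $V_0=\{\psi\mid\psi_i(u)=0\text{ for all }i\}$. A Maxwellian satisfies $M\sim f$ exactly when $M_i(u)=f_i(u)$ for all $i$. So Theorem \ref{thm:main} gives $M$, as well as the targets $M^\ell$ for $\nu^\ell$. By \eqref{pyth} for $\nu^\ell$,
\begin{align*}
\int\nu^\ell\eta(f|M^\ell)\le\int\nu^\ell\eta(f|M)\le\int\nu\,\eta(f|M)<\infty .
\end{align*}
Lemma \ref{lem:stab} now applies with $f^\ell=f$.
\end{proof}

\section{Consistency of the model along global solutions}\label{sec4}

We now solve \eqref{BGK} for $x\in\T^3=\R^3/\mathbb{Z}^3$. The densities, the mixture velocity and the total entropy are
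\begin{align*}
n_k=\int f_k\,dv,\qquad u=\frac{\sum_km_k\int vf_k\,dv}{\sum_km_kn_k},\qquad H(f)=\sum_k\iint h(f_k)\,dx\,dv,
\end{align*}
with $u=0$ in vacuum.

\begin{ass}\label{ass}
The functions $\sigma_{kj}\colon\R^3\to(0,\infty)$ are measurable, and bounded for $|v|>L$. For each collision type, they satisfy (C1) and admit an invariant $\psi_*$ as in (C2). The frequencies have one of the following forms:
\begin{enumerate}
\item[(F1)] $\nu_{kj}=\sigma_{kj}(v)$;
\item[(F2)] $\nu_{kj}=n_j\,\sigma_{kj}(v)$, where $\sigma_{kj}(v)\to0$ as $|v|\to\infty$;
\item[(F3)] $\nu_{kj}=n_j\,\sigma_{kj}(v-u)$, where $\sigma_{kj}(v)\to0$ as $|v|\to\infty$ and $\sigma_{kj}\in L^1_{\rm loc}$.
\end{enumerate}
The initial data satisfy $f_k^0\ge0$, $f_k^0\not\equiv0$ and $\iint f_k^0(\jv^2+|\ln f_k^0|)\,dx\,dv<\infty$.
\end{ass}

For instance, $\sigma_{kj}=c_{kj}|v|^{-p}$ is allowed for $0\le p\le5$ in (F1), for $0<p\le5$ in (F2), and for $0<p<3$ in (F3). Case (F3) also contains the regularized Coulomb frequencies of Corollary \ref{cor:coulomb}, multiplied by $n_j$. We write $F^\sharp(x,v,t)=F(x+tv,v,t)$.

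\begin{defn}\label{def:mild}
A mild solution is a family of non-negative functions $f_k\in C([0,\infty);L^1(\T^3\times\R^3))$ of finite energy with the following properties.
\begin{enumerate}
\item[(a)] For a.e.\ $(x,t)$ and each collision type $I$ whose species have positive density, $(f_k(x,\cdot,t))_{k\in I}$ belongs to $D$, and the corresponding $M_{kj}$ form its target. Where $n_kn_j=0$, we set $M_{kj}=0$.
\item[(b)] For a.e.\ $(x,v)$, the functions $\nu_{kj}^\sharp$ and $(\nu_{kj}M_{kj})^\sharp$ belong to $L^1_{\rm loc}([0,\infty))$, and
\begin{align}\label{mild}
f_k^\sharp(t)=f_k^0+\sum_j\int_0^t\big(\nu_{kj}(M_{kj}-f_k)\big)^\sharp ds .
\end{align}
\end{enumerate}
\end{defn}

\subsection{Approximate solutions and entropy dissipation}

For $\ell\in\mathbb{N}$, let $\tau=1/(2N\ell^2)$ and $t_\ell=\tau\lfloor t/\tau\rfloor$. We define functions that are constant in $t$ on each interval $[i\tau,(i+1)\tau)$. We start from $f_k^\ell(0)=f_k^0+\ell^{-1}e^{-|v|^2}$ and set
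\begin{align}\label{scheme}
g_k^\ell=f_k^\ell+\tau\sum_j\nu_{kj}^\ell(M_{kj}^\ell-f_k^\ell),\qquad f_k^\ell(x,v,t+\tau)=g_k^\ell(x-\tau v,v,t).
\end{align}
Here $\nu^\ell_{kj}$ is computed from $f^\ell$, with $\sigma_{kj}$ replaced by $\min(\sigma_{kj},\ell)1_{\{|v|\le\ell\}}$ and the factor $n_j$ replaced by $\min(n_j^\ell,\ell)$. The $M^\ell_{kj}$ are the targets of $f^\ell$ for these frequencies.

Since $\tau\sum_j\nu_{kj}^\ell\le1/2$, we have $g^\ell_k\ge f^\ell_k/2>0$ by induction. For the truncated frequencies, $\Lambda=V_0=V$. By Theorem \ref{thm:main}, the targets exist and satisfy all of \eqref{constraints}. They are measurable in $x$, because the implicit function theorem makes their parameters continuous functions of the weighted moments, the densities and $u^\ell$. The collision step conserves each density, the total momentum and the total energy at a.e.\ $x$. Let
\begin{align*}
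G_{kj}^\ell=\nu_{kj}^\ell M_{kj}^\ell,\qquad d^\ell=\sum_{k,j}\nu_{kj}^\ell\big[\eta(f_k^\ell|M_{kj}^\ell)+\eta(M_{kj}^\ell|g_k^\ell)\big].
\end{align*}

\begin{lem}\label{lem:entropy}
For all $\ell$ and $t$,
\begin{align}\label{Hdisc}
H(f^\ell(t))+\int_0^{t_\ell}\!\!\iint d^\ell\,dx\,dv\,ds\le H(f^\ell(0)).
\end{align}
Consequently, with $C$ independent of $\ell$ and $t$,
\begin{align}\label{apriori}
\sum_k\iint f_k^\ell(t)\big(\jv^2+|\ln f_k^\ell(t)|\big)dx\,dv+\int_0^\infty\!\!\iint d^\ell\,dx\,dv\,ds\le C .
\end{align}
\end{lem}

\begin{proof}
Fix $k$ and drop the indices $k,\ell$. With $\theta_j=\tau\nu_j$ and $\theta_0=1-\sum_{j=1}^N\theta_j$, the function $g$ is the convex combination $\theta_0f+\sum_j\theta_jM_j$. Therefore
\begin{align*}
\theta_0h(f)+\sum_j\theta_jh(M_j)-h(g)=\theta_0\eta(f|g)+\sum_j\theta_j\eta(M_j|g).
\end{align*}
Also $h(f)-h(M_j)=\eta(f|M_j)+(f-M_j)\ln M_j$, so
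\begin{align*}
h(f)-h(g)\ge\tau\sum_j\nu_j\big[\eta(f|M_j)+\eta(M_j|g)+(f-M_j)\ln M_j\big].
\end{align*}
After summation over $k$ and integration in $v$, the last terms cancel by \eqref{constraints}. The transport step preserves $H$, and \eqref{Hdisc} follows. By dominated convergence, $H(f^\ell(0))\to H(f^0)$. The bound \eqref{apriori} then follows from conservation and from
\begin{align}\label{hlow}
h(a)+|v|a+e^{-|v|}=\eta(a|e^{-|v|})\ge0 .
\end{align}
\end{proof}

\subsection{Compactness}

We fix $T>0$ and pass to subsequences without relabeling; a diagonal argument makes them independent of $T$. By \eqref{apriori} and the Dunford--Pettis theorem, $f^\ell\rightharpoonup f$ weakly in $L^1(\T^3\times\R^3\times(0,T))$. The sets
\begin{align*}
A_R=\{v\mid|v|\le R,\ \sigma_{kj}(v)\le R\text{ for all }k,j\}
\end{align*}
increase to $\R^3$. We put $\Omega_R=\T^3\times A_R\times(0,T)$.

For the approximate quantities, we define $F^{\ell\sharp}(x,v,t)=F^\ell(x+t_\ell v,v,t)$, so that $f^{\ell\sharp}(t+\tau)=g^{\ell\sharp}(t)$. By continuity of translations, if $F^\ell\to F$ on $\Omega_R$ weakly in $L^1$, strongly in $L^1$, or in measure, then $F^{\ell\sharp}\to F^\sharp$ in the same sense.

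Since $g_k^\ell\ge f_k^\ell/2$, \eqref{Y3} gives
\begin{align*}
|\ln(1+g_k^\ell)-\ln(1+f_k^\ell)|\le\frac{2|g_k^\ell-f_k^\ell|}{1+f_k^\ell}\le6\tau\Big(\sum_j\nu_{kj}^\ell+d^\ell\Big).
\end{align*}
In all three cases, $\int_{A_R}\nu_{kj}^\ell\,dv\le C_R(1+n_j^\ell)$. Hence
\begin{align}\label{BV}
\sum_{0\le i\tau\le T}\big\|\ln(1+f_k^{\ell\sharp}(i\tau+\tau))-\ln(1+f_k^{\ell\sharp}(i\tau))\big\|_{L^1(\T^3\times A_R)}\le C_{R,T}.
\end{align}

\begin{lem}\label{lem:avg}
If $\zeta$ is measurable and $|\zeta(v)|\le C\jv$, then $\int\zeta f_k^\ell\,dv\to\int\zeta f_k\,dv$ in $L^1(\T^3\times(0,T))$. Moreover, $\nu_{kj}^\ell\to\nu_{kj}$ in $L^1(\Omega_R)$, where $\nu_{kj}$ is computed from $f$.
\end{lem}

\begin{proof}
It suffices to prove relative compactness of the averages. By \eqref{apriori}, we may assume that $\zeta$ vanishes outside some $A_R$. Split $(0,T)$ into $J$ equal intervals. On the interval with left endpoint $s$, replace $f_k^{\ell\sharp}(t)$ by $F=\min(K,f_k^{\ell\sharp}(s))$. By \eqref{BV}, the total error in $L^1(\Omega_R)$ is at most
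\begin{align*}
\|(f_k^\ell-K)_+\|_{L^1(\Omega_R)}+(1+K)\,T\,C_{R,T}/J .
\end{align*}
This is small, uniformly in $\ell$, if we choose first $K$ and then $J$.

It remains to prove relative compactness in $L^2(\T^3\times(0,T))$ of the functions $\rho(x,t_\ell)$, where $\rho(x,t)=\int\zeta(v)F(x-tv,v)\,dv$, and $F$ depends on $\ell$ and satisfies $0\le F\le K$. The Fourier coefficients in $x$ are
\begin{align*}
\hat\rho(\xi,t)=\int\zeta(v)\hat F(\xi,v)e^{-2\pi\mathrm{i}t\xi\cdot v}dv .
\end{align*}
For fixed $\xi$, they are bounded and Lipschitz in $t$, uniformly in $\ell$. So any finite number of modes is relatively compact. For $\xi\ne0$, let $b_\xi=\int_{A_R}|\hat F(\xi,v)|^2dv$. Plancherel's theorem in the direction of $\xi$ gives $\int_\R|\hat\rho|^2dt\le Cb_\xi/|\xi|$ and $\int_\R|\partial_t\hat\rho|^2dt\le Cb_\xi|\xi|$. Therefore
\begin{align*}
\int_\R|\hat\rho(\xi,t_\ell)|^2dt\le\int_\R\big(|\hat\rho|^2+2\tau|\hat\rho||\partial_t\hat\rho|\big)dt\le C\big(|\xi|^{-1}+\tau\big)b_\xi .
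\end{align*}
Since $\sum_\xi b_\xi\le K^2|A_R|$ and $\tau\to0$, the high modes are uniformly small for large $\ell$. This proves the first claim.

In particular, $n_j^\ell\to n_j$ in $L^1$, and $u^\ell\to u$ in measure on $\{n_j>0\}$. The second claim follows. In case (F3), we use the continuity of translations in $L^1_{\rm loc}$ and the bound $\int_{A_R}\nu^\ell_{kj}\,dv\le C_Rn_j^\ell$.
\end{proof}

We may assume that the averages converge a.e.\ for $\zeta=1$, for the components of $v$, and for a countable dense set of $\zeta\in C_c(\R^3)$. By \eqref{apriori}, the functions
\begin{align*}
Z^\ell(x,t)=\int\Big(d^\ell+\sum_kf_k^\ell\big(\jv^2+|\ln f_k^\ell|\big)\Big)dv
\end{align*}
are bounded in $L^1(\T^3\times(0,T))$. Call a subsequence \emph{good} at $(x,t)$ if $Z^\ell(x,t)$ is bounded along it. For a.e.\ $(x,t)$, the Dunford--Pettis theorem gives $f^\ell(x,\cdot,t)\rightharpoonup f(x,\cdot,t)$ in $L^1$ along every good subsequence. Along such a subsequence, Lemma \ref{lem:stab} applies to each collision type whose species have positive density at $(x,t)$. In case (F3), it is applied to $f^\ell(x,\cdot+u^\ell,t)$, which converges weakly to $f(x,\cdot+u,t)$.

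We will use the following principle on a finite measure space.
\begin{description}
\item[(P)] Let $Z^\ell\ge0$ be bounded in $L^1$. Then $\liminf Z^\ell<\infty$ a.e. If, at a.e.\ point, $U^\ell\to U$ along every subsequence on which $Z^\ell$ is bounded, then $U^\ell\to U$ in measure.
\end{description}
The first statement is Fatou's lemma. The second follows from Chebyshev's inequality, because $|U^\ell-U|1_{\{Z^\ell\le K\}}\to0$ a.e.\ for each $K$. The limit $U$ is measurable, since the subsequence can be selected measurably.

In cases (F2) and (F3), the decay of $\sigma_{kj}$ gives the hypothesis of Lemma \ref{lem:stab}(ii). Case (F1) needs a separate argument.

\begin{lem}\label{lem:tight}
In case (F1), $n_k>0$ a.e.\ for every $k$, and for all $t\le T$,
\begin{align*}
\Delta(t):=\lim_{R\to\infty}\limsup_{\ell\to\infty}\sum_k\iint_{|v|>R}\jv^2f_k^\ell(t)\,dx\,dv=0 .
\end{align*}
\end{lem}

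\begin{proof}
\emph{Step 1: absence of vacuum.} Let $\Gamma$ be a weak-$*$ limit of $\min(1,G_{kk}^\ell)$. Then $\Gamma>0$ at a.e.\ $(x,v,t)$ with $n_k(x,t)>0$. Otherwise, a subsequence of $G_{kk}^\ell$ would tend to zero a.e.\ on a set of such points of positive measure. By (P), at a.e.\ $(x,t)$ it has a further subsequence that is good, and this contradicts Lemma \ref{lem:stab}(i).

Since $1-y\ge e^{-2y}$ for $0\le y\le1/2$, iterating \eqref{scheme} gives
\begin{align*}
f_k^{\ell\sharp}(t)\ge e^{-2NRT}\int_0^{t_\ell}G_{kk}^{\ell\sharp}\,ds,\qquad v\in A_R .
\end{align*}
In the limit, $f_k(x,v,t)\ge e^{-2NRT}\int_0^t\Gamma(x-(t-s)v,v,s)\,ds$ a.e.\ on $\Omega_R$. For a.e.\ $s<t$, the density $n_k(\cdot,s)$ has positive integral. So the set of $v$ with $n_k(x-(t-s)v,s)>0$ has positive measure. By Fubini's theorem, $n_k>0$ a.e.

\emph{Step 2: a pointwise bound.} Fix a collision type and use the notation of Section \ref{sec2}. Let $r=R_0+3$, $\ell\ge r$, $n^\ell=\sum_kn_k^\ell$, and
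\begin{align*}
E_R^\ell(x,t)=\int_{|v|>R}\nu^\ell\jv^2M^\ell,\qquad W^\ell(x,t)=\int_{|v|\le r}\min(\sigma,1)M^\ell .
\end{align*}
By \eqref{Y1} with $a=M^\ell$ and $b=g^\ell$,
\begin{align}\label{W}
W^\ell\le\eps Z^\ell+C_\eps n^\ell\qquad\text{for all }\eps>0 .
\end{align}
Since $\sigma>0$, the integrals of $\min(\sigma_i,1)$ over unit balls $S\subset\{|v|\le r\}$ have a positive lower bound. Hence $\min_SM_i^\ell\le CW^\ell$ for all such balls. Write $M_i^\ell=\exp(m_i(\lambda_0^i+P(v)))$ with $P(v)=\lambda_1\cdot v+\lambda_2|v|^2$. There are two cases.
\begin{description}
\item[Case 1:] $\lambda_2\le-1$ and $|\lambda_1|\le r^2|\lambda_2|$. There is $R_1\ge r$, depending only on $r$, such that for $|v|>R_1$ and $|v'|\le r$,
\begin{align*}
P(v)-P(v')\le-|\lambda_2|\big(|v|^2-r^2|v|-r^3-r^2\big)\le-|v|^2/2 .
\end{align*}
Since $\sigma$ is bounded on $B^c$, it follows that $E_{R_1}^\ell\le CW^\ell$.
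\item[Case 2:] $\lambda_2>-1$ or $|\lambda_1|>r^2|\lambda_2|$. Write $\lambda_1=|\lambda_1|\omega$ with $|\omega|=1$, and let $S$ be the unit ball centered at $(R_0+2)\omega$. For $|v|\le R_0$ and $v'\in S$,
\begin{align*}
P(v')-P(v)\ge|\lambda_1|-r^2\max(-\lambda_2,0)\ge-r^2 .
\end{align*}
Thus $\max_{|v|\le R_0}M^\ell\le CW^\ell$. We insert this in \eqref{tail}, which used only the constraint for $\psi_*$.
\end{description}
In both cases, \eqref{W} shows that for all $\eps>0$ and $R'>0$,
\begin{align}\label{Ebound}
E_{R_1}^\ell\le\eps Z^\ell+C_{\eps,R'}\,n^\ell+C\int_{|v|>R'}\jv^2f^\ell ,
\end{align}
where the last constant is independent of $\eps$ and $R'$.

\emph{Step 3: Gronwall's lemma.} By Step 1 and Lemma \ref{lem:stab}(i), we have $\lim_R\limsup_\ell E_R^\ell1_{\{Z^\ell\le K'\}}=0$ a.e., for every $K'$. Bounded convergence and Chebyshev's inequality give
\begin{align*}
\lim_{R\to\infty}\limsup_{\ell\to\infty}\int_0^T\!\!\int\min(E_R^\ell,K)\,dx\,ds=0\qquad\text{for every }K.
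\end{align*}
For $R\ge R_1$, we have $E_R^\ell\le\min(E_R^\ell,K)+(E_{R_1}^\ell-K)_+$. Hence \eqref{Ebound} implies
\begin{align*}
\lim_{R\to\infty}\limsup_{\ell\to\infty}\int_0^t\!\!\int E_R^\ell\,dx\,ds
&\le C\eps+\sup_\ell\int_0^T\!\!\int(C_{\eps,R'}n^\ell-K)_+\,dx\,ds\\
&\quad+C\int_0^t\limsup_{\ell\to\infty}\sum_k\iint_{|v|>R'}\jv^2f_k^\ell\,dx\,dv\,ds .
\end{align*}
The sequence $n^\ell$ is uniformly integrable by Lemma \ref{lem:avg}. Letting $K\to\infty$, $\eps\to0$ and $R'\to\infty$, in this order, bounds the left-hand side by $C\int_0^t\Delta\,ds$. By \eqref{scheme}, $\Delta(t)$ is at most the sum of these left-hand sides over the collision types, because $\Delta(0)=0$. Since $\Delta$ is bounded, it vanishes identically.
\end{proof}

\subsection{Conservation laws and the H-Theorem}

\begin{thm}\label{thm:global}
Under Assumption \ref{ass}, the system \eqref{BGK} has a global mild solution with the following properties.
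\begin{enumerate}
\item[(i)] For each species, $\partial_tn_k+\nabla_x\cdot\int vf_k\,dv=0$ in the sense of distributions. The mass of each species and the total momentum are constant, and the total energy does not exceed its initial value.
\item[(ii)] In case (F1), the total energy is constant, and in the sense of distributions
\begin{align*}
\partial_t\sum_k\int m_kvf_k\,dv+\nabla_x\cdot\sum_k\int m_k\,v\otimes v\,f_k\,dv=0 .
\end{align*}
\item[(iii)] For all $t\ge0$,
\begin{align*}
H(f(t))+\sum_{k,j}\int_0^t\!\!\iint\nu_{kj}(f_k-M_{kj})\ln\frac{f_k}{M_{kj}}\,dx\,dv\,ds\le H(f^0),
\end{align*}
where the integrand is zero on $\{n_kn_j=0\}$.
\end{enumerate}
If the data do not depend on $x$, neither does the solution.
\end{thm}

\begin{proof}
\emph{Step 1: convergence of the targets.} In case (F1), Lemma \ref{lem:tight} provides an increasing function $\Phi\ge1$, tending to infinity, such that $\sum_k\int\Phi(|v|)\jv^2f_k^\ell\,dv$ is bounded in $L^1(\T^3\times(0,T))$. We add this quantity to $Z^\ell$. In all three cases, Lemma \ref{lem:stab}(ii) then applies along good subsequences. By (P), the limit $f$ lies in $D$ as required in Definition \ref{def:mild}(a). Moreover, on $\{n_kn_j>0\}$, the parameters of $M_{kj}^\ell$ converge in measure to those of the target $M_{kj}$ of $f$.

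By \eqref{Y1},
\begin{align}\label{gain}
G_{kj}^\ell\le\eps\,d^\ell+C_\eps\,\nu_{kj}^\ell g_k^\ell .
\end{align}
The set $\{n_kn_j=0\}$ is null in case (F1). In the other cases, $g_k^\ell\to0$ in $L^1$ on $\{n_k=0\}$, because $\int g_k^\ell\,dv=n_k^\ell$, while $\nu_{kj}^\ell\to0$ in $L^1$ on $\Omega_R\cap\{n_j=0\}$. The functions $d^\ell$, $\nu^\ell_{kj}$ and $g^\ell_k$ are bounded in $L^1(\Omega_R)$, so \eqref{gain} gives $G_{kj}^\ell\to0$ in measure on $\Omega_R\cap\{n_kn_j=0\}$. Altogether,
\begin{align*}
G_{kj}^\ell\to G_{kj}:=\nu_{kj}M_{kj}\qquad\text{in measure on each }\Omega_R .
\end{align*}

\emph{Step 2: the equation.} We pass to a subsequence such that, for a.e.\ $(x,v)$, we have $\nu_{kj}^{\ell\sharp}\to\nu_{kj}^\sharp$ in $L^1(0,T)$ and $G_{kj}^{\ell\sharp}\to G_{kj}^\sharp$ a.e.\ in $t$. Let
\begin{align*}
Y^\ell(x,v)=\sum_k\sup_{t\le T}\ln(1+g_k^{\ell\sharp})+\int_0^Td^{\ell\sharp}\,dt .
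\end{align*}
By \eqref{apriori} and \eqref{BV}, $Y^\ell$ is bounded in $L^1(\T^3\times A_R)$. Fix $(x,v)$ and a subsequence along which $Y^\ell(x,v)$ is bounded. Then $g_k^{\ell\sharp}$ and $f_k^{\ell\sharp}\le2g_k^{\ell\sharp}$ are bounded on $[0,T]$. By \eqref{gain}, the functions $G_{kj}^{\ell\sharp}$ are uniformly integrable in $t$. Hence $G_{kj}^\sharp\in L^1(0,T)$, and $G_{kj}^{\ell\sharp}\to G_{kj}^\sharp$ in $L^1(0,T)$. The scheme reads
\begin{align*}
f_k^{\ell\sharp}(t)=f_k^\ell(0)+\sum_j\int_0^{t_\ell}\big(G_{kj}^{\ell\sharp}-\nu_{kj}^{\ell\sharp}f_k^{\ell\sharp}\big)ds .
\end{align*}
By Gronwall's lemma, $f_k^{\ell\sharp}$ converges uniformly on $[0,T]$ to the absolutely continuous solution of
\begin{align*}
y_k'=\sum_j\big(G_{kj}^\sharp-\nu_{kj}^\sharp y_k\big),\qquad y_k(0)=f_k^0 .
\end{align*}
By (P), $y_k$ is defined for a.e.\ $(x,v)$, and $\sup_{t\le T}|f_k^{\ell\sharp}-y_k|\to0$ in measure on $\T^3\times A_R$. The bounds \eqref{apriori} make $\jv f_k^{\ell\sharp}(t)$ uniformly integrable and tight, uniformly in $\ell$ and $t$. By Fatou's lemma, the same holds for $\jv y_k(t)$. Vitali's theorem gives
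\begin{align*}
\sup_{t\le T}\big\|\jv\big(f_k^{\ell\sharp}(t)-y_k(t)\big)\big\|_{L^1(\T^3\times\R^3)}\to0,\qquad\jv y_k\in C([0,T];L^1).
\end{align*}
Thus $y_k=f_k^\sharp$, and $f$ is a mild solution. Since $T$ is arbitrary, both $f^\ell(t)$ and $g^\ell(t)$ converge to $f(t)$ in $L^1(\jv\,dx\,dv)$ for every $t$.

\emph{Step 3: conservation.} Let $\psi_k=m_k(\lambda_0^k+\lambda_1\cdot v+\lambda_2|v|^2)$, and let $\vartheta\in C^\infty(\T^3)$. By \eqref{scheme} and \eqref{constraints},
\begin{multline*}
\sum_k\iint\vartheta\,\psi_k\big(f_k^\ell(t)-f_k^\ell(0)\big)dx\,dv\\
=\sum_k\int_0^{t_\ell}\!\!\iint\psi_k\,g_k^\ell\,\frac{\vartheta(x+\tau v)-\vartheta(x)}{\tau}\,dx\,dv\,ds .
\end{multline*}
Step 2 allows us to pass to the limit if the $\psi_k$ are constants, and also if $\vartheta=1$ and $\lambda_2=0$. Fatou's lemma gives the energy inequality. This proves (i). In case (F1), Lemma \ref{lem:tight} allows the limit with the weight $\jv^2$. It also controls the time-integrated tails of $g^\ell$, because $g^\ell(t)$ is a spatial shift of $f^\ell(t+\tau)$. This proves (ii).

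\emph{Step 4: entropy.} By \eqref{hlow}, Step 2 and Fatou's lemma, $H(f(t))\le\liminf H(f^\ell(t))$. Moreover, $\eta(a|b)+\eta(b|a)=(a-b)\ln(a/b)$. Applying Fatou's lemma to each term of $d^\ell$ on $\{n_kn_j>0\}$, we obtain (iii) from \eqref{Hdisc}. Finally, the scheme preserves independence of $x$.
\end{proof}

At a point where all densities are positive, the dissipation in (iii) vanishes exactly when $f_k=M_{kj}$ for all $k,j$. By \eqref{form} and the uniqueness of targets, this means that the $f_k$ are Maxwellians with common velocity $-\lambda_1/(2\lambda_2)$ and common temperature $-1/(2\lambda_2)$.

If the $\sigma_{kj}$ are locally integrable, the solution satisfies all of \eqref{constraints} at a.e.\ $(x,t)$. For $\sigma_{kj}=c_{kj}|v|^{-3}$, the momentum and energy constraints hold at a.e.\ $(x,t)$, with absolutely convergent integrals. The mass constraints take the form of the continuity equations in (i). They are thus recovered for each species after summation over its collision partners; we do not assert them for each $j$ separately.

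\begin{corollary}[Space-homogeneous Coulomb mixtures]
Let $\nu_{kj}=c_{kj}n_j|v-u|^{-3}$ with $c_{kj}>0$. For all initial data as in Assumption \ref{ass} that do not depend on $x$, the space-homogeneous form of \eqref{BGK} has a global mild solution. It conserves the mass of each species, total momentum and total energy, and it satisfies the H-Theorem.
\end{corollary}

\begin{proof}
Apply case (F1), with $n_j$ and $u$ frozen at their initial values and $L>|u|$. These quantities are constant along the resulting solution.
\end{proof}

\section{More than two species}\label{sec5}

For $N$ species with binary collisions, the collision types are the sets $\{k\}$ and $\{k,j\}$ with $k\ne j$. Sections \ref{sec2} and \ref{sec3} concern one type at a time. Hence all targets exist for all states if and only if (C1) and (C2) hold for every type. In Section \ref{sec4}, the value of $N$ enters only through the time step and the constants. Theorem \ref{thm:global} and its corollary therefore hold for every $N\ge1$.

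\section*{Conclusion}

Conditions (C1) and (C2) characterize the collision frequencies for which every state has a target Maxwellian. The first concerns the behavior at infinity, and the second limits the strength of the singularities. The Coulomb frequency satisfies both. Its targets are the limits of the regularized ones, and the conservation of mass, which cannot be imposed on an arbitrary state, holds along the global solutions constructed here.

The theory of the kinetic system is less complete than that of the targets. Theorem \ref{thm:global} does not cover frequencies that grow at infinity, nor a non-integrable singularity centered at a spatially varying mixture velocity. It does not assert uniqueness of solutions, and for density-dependent frequencies it gives only an inequality for the total energy.

\end{document}
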